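\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Ao}{\mathcal{A}_0}
\newcommand{\Af}{\mathcal{A}_f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Bootstrap percolation in random graphs with an\\ arbitrary sparse degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bootstrap percolation with threshold $r\ge2$, a vertex becomes permanently infected as soon as $r$ of its neighbours are infected. We ask how many randomly placed seeds are needed to infect a positive fraction of a uniformly random simple graph with given degrees.

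We treat all degree sequences with bounded average and maximum $\Delta=o(n)$. No power law, moment condition or convergence is assumed, and the hubs may carry most of the edges. We find an explicit function $\rho(y)$ of the degrees which governs the process. An outbreak is unlikely if $\rho$ is small at some small $y$ well above the seed density. It occurs with high probability if $\rho$ exceeds a suitable constant at every small $y$, starting well below the seed density. When the obstruction involves many more than $\Delta$ edges, we locate it up to a factor $1+o(1)$.

As a consequence, we obtain a necessary and sufficient condition for $o(n)$ seeds to cause an outbreak. We also obtain the critical function for every power law with exponent $2<\beta<3$ and any cut-off, with a sharp threshold and its constant when $\Delta\ll n^{(r-1)/(2r-\beta+1)}$. In general, a single vertex can change the exponent of the critical function.
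\end{abstract}

\section{Introduction}

Bootstrap percolation goes back to the work of Chalupa, Leath and Reich~\cite{CLR} on disordered magnets. Fix an integer $r\ge2$ and a graph, and infect a set $\Ao$ of vertices, the \emph{seeds}. From then on, any vertex with $r$ or more infected neighbours catches the infection, and no vertex recovers. We write $\Af$ for the set that is infected once nothing changes any more. In a social network this describes a habit that people adopt only after meeting it in several acquaintances. The basic question is how many random seeds it takes to reach a positive fraction of the population. We call this an \emph{outbreak}.

On large square grids with $r=2$, a vanishing density of seeds is enough~\cite{Hol}. On the classical sparse random graphs it is not. A linear number of seeds is needed in $G(n,d/n)$~\cite{JLTV}, in random regular graphs of fixed degree~\cite{BP}, and in random graphs with given degrees of bounded variance~\cite{Am,J1}.

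Many real networks have much heavier tails. Amini and Fountoulakis~\cite{AF} discovered that $o(n)$ seeds suffice in the Chung--Lu model when the weights follow a power law with exponent $\beta\in(2,3)$. The seeds infect the hubs, and the infection then descends to smaller and smaller weights. The size of the resulting outbreak was found in~\cite{AFP}, and related results hold for preferential attachment~\cite{AbF} and geometric~\cite{KL} models.

The most general result on the critical number of seeds is due to Fountoulakis, Kang, Koch and Makai~\cite{FKKM}, again for the Chung--Lu model. They determine its order when the $r$ largest weights are comparable and the size-biased weight has tail at least $K/x$ all the way up to the maximum, where $K\ge512r$. They also show that there is no sublinear threshold if this tail is at most $c/x$ with $c<1/30$. For further work on prescribed degrees see~\cite{GLT}, and the recent papers~\cite{Ro1,Ro2} on growing degrees and heterogeneous thresholds.

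These results suggest that the degrees decide the matter. To make this precise, one should fix an arbitrary degree sequence and ask what happens on \emph{almost every} graph that has it. For the giant component, this question was answered by Joos, Perarnau, Rautenbach and Reed~\cite{JPRR}, and for bond percolation it was taken up in~\cite{FJP}. For bootstrap percolation with few seeds it has, to our knowledge, remained open even for power laws with $\beta<3$. The configuration model does not help: it is almost never simple when the variance is large~\cite{J2}, and its multiple edges let one hub do the work of $r$ vertices. Nor can one always compare with the Chung--Lu model, since a degree sequence may force or forbid whole classes of edges.

This paper addresses the question for all sparse degree sequences without a vertex of linear degree. The main result, Theorem~\ref{thm:main}, describes the critical seed density through one explicit function of the degrees, which plays the part of a reproduction number. It shows that the infection may have to pass obstacles on many different scales. It also shows that the $r-1$ largest vertices have a role of their own, because each of them can lower the threshold of its neighbours by one. Theorem~\ref{thm:sharp} makes the description sharp on all scales well above the maximum degree.

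The proof rests on the following fact (Lemma~\ref{lem:lower}). However irregular the degrees are, the vertices that carry the top few edges in every hundred attract edges at least at the rate suggested by the Chung--Lu model, up to a constant factor. This remains true after a small linear number of edges has been revealed. We prove it by switchings, a method due to McKay~\cite{McK} which is also the main tool of~\cite{JPRR}. We combine it with a version of Sellke's construction~\cite{Sel}, and with the idea of~\cite{AF} of following the infection from one scale to the next.

\paragraph{Basic notation.}
Limits are taken as $n\to\infty$, and \emph{a.a.s.} means with probability tending to $1$. We write $x\ll y$ for $x=o(y)$, $x\lesssim y$ for $x=O(y)$, and $x\asymp y$ if $x\lesssim y\lesssim x$. We put $[n]=\{1,\dots,n\}$ and let $\Bin(k,y)$ be a binomial random variable. The set $N[v]$ consists of $v$ and its neighbours, and $\vol(S)$ is the total degree of $S$.

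\section{Models and results}

\subsection{Random graphs with a given degree sequence}

For each $n$ let $\bd=(d_1,\dots,d_n)$ be the degree sequence of some simple graph, with $d_1\ge\dots\ge d_n\ge1$. Put $M=\sum_ud_u$ and $\Delta=d_1$. Let $G$ be uniformly distributed over the simple graphs on $[n]$ with these degrees. Each vertex is a seed with probability $p=p(n)>0$, independently of the others and of $G$.

\begin{definition}\label{def:adm}
The sequence $\bd$ is \emph{admissible} if $\Delta=o(n)$ and there is a constant $\Lambda\ge1$ such that $M\le\Lambda n$ and at least $n/\Lambda$ vertices have degree at least $r$.
\end{definition}

The last condition only excludes a trivial case, since a vertex of degree less than $r$ is never infected unless it is a seed. We assume throughout that $\bd$ is admissible. We say that \emph{there is an outbreak} if a.a.s.\ $|\Af|\ge\eps n$ for some constant $\eps>0$.

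The generalised random graph of~\cite{BDM}, a close relative of the Chung--Lu model, is uniform when conditioned on its degrees. Our results therefore apply to it as well, through its realised degree sequence.

\subsection{The reproduction number}

Suppose that the infected vertices have total degree $yM$. Then a vertex $u$ should be infected with probability of order $\min\{1,d_uy\}^r$, and the infection should grow if the vertices so infected have total degree more than $yM$.

This needs two corrections. First, a vertex of degree above $yM$ that is unlikely to be infected inflates the mean without affecting the typical behaviour, so its degree must be truncated. Secondly, a vertex $i$ with $d_iy\ge1$ has a good chance of being infected, and it may then outweigh all the rest. But in a simple graph it supplies only one of the $r$ edges that $u$ needs.

\begin{definition}
For $0<y<1$ and $i\in[r]$, let $y^{(i)}=\max\{y,d_i/M\}$ if $i<r$ and $d_iy\ge1$, and let $y^{(i)}=y$ otherwise. Set
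\[
\pi_u(y)=\prod_{i=1}^r\min\{1,d_uy^{(i)}\},\qquad
\rho(y)=\sum_{u=r}^n\min\Big\{\frac{d_u}{yM},\,1+d_uy\Big\}\,\pi_u(y).
\]
\end{definition}

The two terms in the last minimum correspond to the sparse and the dense mechanism of~\cite{FKKM}. For $y\gg\Delta/M$ neither correction is needed. There we use the classical mean-field map~\cite{CLR,BP,J1,Am}
\[
\Phi(y)=\frac1M\sum_{u=1}^nd_u\,\PP\big(\Bin(d_u-1,y)\ge r\big).
\]

\subsection{Results}

\begin{theorem}\label{thm:main}
There is a constant $C=C(r,\Lambda)$ such that the following holds for every admissible degree sequence.
\begin{enumerate}
\item[(i)] If $p\ll y\le1/(20\Lambda)$, then $\PP(|\Af|>yM+r)\le C\rho(y)+o(1)$.
\item[(ii)] If $\delta>0$ is fixed, $y_0\ll p$, and $\rho(y)\ge C$ for all $y\in[y_0,\delta]$, then there is an outbreak.
\end{enumerate}
\end{theorem}

Thus the critical seed density is the last small $y$ at which $\rho(y)$ is below a constant. To be precise, fix a small $\delta$ and let $y_c(\lambda)=\sup\{y\le\delta:\rho(y)\le\lambda\}$. There is an outbreak when $p\gg y_c(C)$. If $p\ll y_c(\lambda)\ll1$, then $|\Af|=o(n)$ with probability at least $1-C\lambda-o(1)$.

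Here is an example with $r=2$. Let $n^{4/5}$ vertices have degree $n^{1/5}$, and let the others have degree $2$. The critical number of seeds is then of order $n^{3/5}$. If one vertex is given degree $n^{4/5}$, it drops to $n^{1/5}$.

The second theorem removes the constant factors on all scales well above the maximum degree.

\begin{theorem}\label{thm:sharp}
Let $p=o(1)$, let $\delta>0$ be fixed, and let $\Delta/n\ll y_1\ll1$.
\begin{enumerate}
\item[(i)] If $p+\Phi(y_1)\le(1-\delta)y_1$, then a.a.s.\ $|\Af|\le2y_1M$.
\item[(ii)] Suppose that $p+\Phi(y)\ge(1+\delta)y$ for all $y\in[y_1,\delta]$, and that $\rho\ge C$ on $[y_0,y_1]$ for some $y_0\ll p$. Then there is an outbreak. The condition on $\rho$ is void if $p\gg y_1$.
\end{enumerate}
\end{theorem}

We can now say exactly when sublinear seeding works. Let $D_n^*$ be the degree of a vertex chosen with probability proportional to its degree. Along a subsequence, $D_n^*$ always converges in distribution on $\mathbb N\cup\{\infty\}$.

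\begin{corollary}\label{cor:crit}
Suppose that $D_n^*$ converges in distribution to $D^*\in\mathbb N\cup\{\infty\}$. Some $p=o(1)$ causes an outbreak if and only if
\begin{equation}\label{eq:crit}
\PP\big(\Bin(D^*-1,y)\ge r\big)\ge y\qquad\text{for all sufficiently small }y>0,
\end{equation}
where $\Bin(\infty,y)=\infty$. This holds if $\liminf_{x\to\infty}x\,\PP(D^*>x)>r-1$, and fails if $\limsup_{x\to\infty}x\,\PP(D^*>x)<r-1$.
\end{corollary}

So in the uniform model the single constant $r-1$ takes the place of the two constants $K$ and $c$ of~\cite{FKKM}. The same borderline tail appears for Galton--Watson trees in~\cite{BGHJP}.

\begin{corollary}\label{cor:pl}
Let $2<\beta<3$ and $\Delta\to\infty$, and suppose that $|\{u:d_u\ge x\}|\asymp nx^{1-\beta}$ uniformly for $1\le x\le\Delta$. Put
\[
p_d=\big(n\Delta^{r+1-\beta}\big)^{-1/r},\qquad p_s=\Delta^{-(r+2-\beta)/(r-1)}.
\]
Then a.a.s.\ $|\Af|=o(n)$ if $p\ll\max\{p_d,p_s\}$, and there is an outbreak if $p\gg\max\{p_d,p_s\}$. If $\Delta\ll n^{(r-1)/(2r-\beta+1)}$, then for every fixed $\eps>0$ these two conclusions hold for $p\le(1-\eps)p^*$ and $p\ge(1+\eps)p^*$ respectively, where
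\[
p^*=\Big(1-\frac1r\Big)\bigg(\frac{(r-1)!\,M}{\sum_ud_u^{r+1}}\bigg)^{1/(r-1)}.
\]
\end{corollary}

For $\Delta=n^\zeta$, the quantities $np_d$ and $np_s$ are the functions $a_c$ and $a_c^+$ of~\cite{AF}.

Two borderline situations are not decided by our theorems. In the first, $p+\Phi(y)$ touches $y$ to within a factor $1+o(1)$. In the second, the outcome depends on the constant factor in $\rho(y)$ at some $y=O(\Delta/n)$. Below $1/(2\Delta)$ we have $\rho(2y)\ge2\rho(y)$, so in that range the second situation affects only the constant in the threshold. Some sparsity assumption is needed in Theorem~\ref{thm:main}: on the complete graph, the same formula would predict an outbreak from fewer than $r$ seeds.

\section{Proofs}

We begin with the way in which $G$ is explored, and with two results from the literature. The constants $c,c_1,c_2,\dots$ are positive and depend only on $r$ and $\Lambda$, and $n$ is always large.

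Let $R$ be the set of edges revealed so far, and call the other edges of $G$ \emph{free}. In one \emph{step} we choose an infected vertex $v$, the \emph{source}, and reveal a uniformly random free edge at $v$. The other end of this edge is \emph{hit}. To \emph{process} $v$ is to make steps from $v$ until it has no free edge. During an exploration, a vertex counts as infected if it is a seed or has been hit $r$ times. So infected vertices belong to $\Af$, and an uninfected vertex has fewer than $r$ revealed edges. If every infected vertex has been processed, then the infected set is $\Af$.

A given history has the same probability for all graphs containing $R$. Conditionally on the history, $G$ is therefore uniform among these graphs, and we write $\PP_R$ for this law. If $v$ has $j$ free edges and $uv\notin R$, then
\begin{equation}\label{eq:step}
\text{a step from $v$ hits $u$ with probability }\PP_R(uv\in G)/j.
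\end{equation}

The following is the case of~\cite[Theorem~1]{GO} with no forbidden edges. It is used only in Section~\ref{sec:sharp}.

\begin{theorem}[Gao and Ohapkin]\label{thm:GO}
Let $J=d_1+\dots+d_\Delta$ and $M'=M-2|R|$, and suppose that $J/M'$ is at most a small absolute constant. If $uv\notin R$, and $u$ and $v$ have $a$ and $b$ free edges, then
\[
\PP_R(uv\in G)=\big(1+O(J/M')\big)\frac{ab}{M'+ab}.
\]
\end{theorem}

\begin{lemma}\label{lem:clock}
Fix a finite set of \emph{marks}. Suppose that each step sets at most one mark and that each mark is set at most once. Let $\lambda_t(e)$ be the conditional probability, given the past, that step $t$ sets $e$. Let $\tau_1,\tau_2,\dots$ be independent standard exponential variables, independent of the exploration. On a larger probability space there are independent standard exponential variables $E_e$, independent of $\Ao$, such that $e$ is set in the first $t$ steps if and only if $\sum_{k\le t}\tau_k\lambda_k(e)\ge E_e$.
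\end{lemma}

To see this, let step $t$ take time $\tau_t$, and let the remaining marks be set at unit rate after the exploration ends. The marks are then counting processes with continuous compensators and no common jumps, and the lemma is Meyer's time-change theorem~\cite{Mey,BN}. The $E_e$ are not independent of the $\tau_t$. We combine events about the two families only by union bounds.

\subsection{Edge probabilities}

Every degree is positive, so for each vertex $x$ and each graph with degrees $\bd$,
\begin{equation}\label{eq:non}
M-\vol(N[x])\ge n-\Delta-1=(1-o(1))n.
\end{equation}

\begin{lemma}\label{lem:upper}
Suppose that the $\lfloor\sqrt M\rfloor$ largest degrees sum to at most $n/4$. If $|R|\le n/10$ and $uv\notin R$, then $\PP_R(uv\in G)\le2\Lambda d_ud_v/M$.
\end{lemma}

\begin{proof}
The bound is trivial if both degrees exceed $\sqrt M$. So let $d_v\le\sqrt M$, which gives $\vol(N[v])\le n/4+\Delta$. In a graph containing $R$ and $uv$, choose an oriented free edge $(x,z)$ with $x\notin N[u]$ and $z\notin N[v]$. Replace $uv,xz$ by $ux,vz$. By~\eqref{eq:non} there are at least $n/2$ choices. Each resulting graph arises in at most $d_ud_v$ ways, so $\PP_R(uv\in G)\le2d_ud_v/n$.
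\end{proof}

A matching lower bound is false for general pairs, but it always holds when one end is near the top. Put
\[
\eta=\frac1{100\Lambda},\qquad D=\frac{128r\Lambda}{\eta},\qquad U=\{u:d_1+\dots+d_u\le\eta M\},\qquad U^*=\{u\in U:d_u\ge D\}.
\]
Both $U$ and $U^*$ are initial segments of $[n]$. Call a vertex \emph{light} if its degree is at most $2\Lambda$. At least $n/2$ vertices are light.

\begin{lemma}\label{lem:lower}
Let $|R|\le\eta M$, and let $u\in U^*$ have at most $\eta d_u/4$ revealed edges. If $v\ne u$ has $j$ free edges and $uv\notin R$, then
\[
\PP_R(uv\in G)\ge c_1\min\{1,d_uj/M\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ and $\mathcal G^+$ be the sets of graphs with degrees $\bd$ that contain $R$ and, respectively, omit or contain $uv$. Let $N_k$ be the number of graphs in $\mathcal G$ in which exactly $k$ free edges join $u$ to light vertices. Put $k_0=\lfloor\eta d_u/(64\Lambda)\rfloor$. We first show that most graphs in $\mathcal G$ have $k\ge k_0$.

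Take a graph counted by $N_k$, where $k<k_0$. Call a vertex $x$ \emph{rich} if it has at least $\eta d_x$ light neighbours. There are at least $n/2$ oriented edges $(w,x)$ with $w$ light. Of these, at most $2\eta M$ are revealed, at most $\eta M$ have $x\in U$, at most $\eta M$ have $x$ not rich, and $o(n)$ have $w\in N[u]\cup\{v\}$. So at least $n/4$ have none of these defects.

For such an edge we have $d_x\le d_u$, so $x$ has at most $(1-\eta)d_u$ neighbours that are not light. Hence the number of free edges $uz$ with $z$ not light and $z\notin N[x]$ is at least
\[
(1-\eta/4)d_u-k-(1-\eta)d_u-1\ge\eta d_u/4.
\]
Replacing $wx,uz$ by $uw,xz$ gives a graph counted by $N_{k+1}$, and each such graph arises in at most $(k+1)M$ ways. Thus
\[
N_k\le\frac{16\Lambda(k+1)}{\eta d_u}N_{k+1}\le\frac14N_{k+1}\qquad(k<k_0).
\]
It follows that at least half of the graphs in $\mathcal G$ have $k\ge k_0$.

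In such a graph choose a free edge $uw$ with $w$ light, and a free edge $vx$. Then choose an oriented free edge $(a,b)$ that avoids $u$ and $v$ and has $a\notin N[x]$ and $b\notin N[w]$. Since $\vol(N[w])\le(2\Lambda+1)\Delta=o(n)$, inequality~\eqref{eq:non} leaves at least $n/2$ choices for $(a,b)$. Replacing $uw,vx,ab$ by $uv,xa,wb$ gives a graph in $\mathcal G^+$, also when $x=w$. Each graph arises in at most $M^2$ ways. Therefore $|\mathcal G^+|M^2\ge|\mathcal G|\,k_0jn/4$, and the lemma follows because $k_0\ge\eta d_u/(128\Lambda)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Subcritical case}

Let $B=\{i<r:d_iy\ge1\}$.

\medskip\noindent
\emph{Case I: the $\lfloor\sqrt M\rfloor$ largest degrees sum to at most $n/4$.}
Put $y'=y$ if $d_ry\ge1$, and $y'=\sqrt{py}$ otherwise. In both cases $p\ll y'\le y$. Process the infected vertices one after another. Stop if the next one would bring the total degree of the processed vertices outside $B$ above $y'M$, and call this an \emph{overflow}. Without an overflow, $|\Af|\le yM+r$. At all times $|R|\le yM+r\Delta\le n/10$, so Lemma~\ref{lem:upper} applies whenever a vertex is about to be processed.

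Let $I$ be the set of vertices outside $B\cup\Ao$ that become infected in this exploration. Consider an uninfected vertex $u$. The conditional probabilities that $u$ is hit sum to at most $2\Lambda d_uy'$ over all sources outside $B$. For a source $i\in B$ the probability is at most $2\Lambda d_ud_i/M$. To be infected, $u$ needs $r$ hits, and each member of $B$ supplies at most one. We fix the order and the types of these hits and condition on one after the other. This gives
\[
\PP(u\in I)\lesssim\max_{B'\subseteq B}\ \min\{1,d_uy'\}^{r-|B'|}\prod_{i\in B'}\min\Big\{1,\frac{d_ud_i}M\Big\}
\le\pi_u(y)\,\frac{\min\{1,d_uy'\}}{\min\{1,d_uy\}}.
\]
For $u\ge r$ the last fraction equals $y'/y$. Hence
\[
\EE\sum_{u\in I,\,u\ge r}\min\Big\{1,\frac{d_u}{y'M}\Big\}\lesssim\sum_{u\ge r}\min\Big\{1,\frac{d_u}{yM}\Big\}\pi_u(y)\le\rho(y).
\]
If $u<r$ and $u\notin B$, then $d_ry\le d_uy<1$, so $\PP(u\in I)\lesssim d_uy'\le y'/y=o(1)$.

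By Markov's inequality, a.a.s.\ $\vol(\Ao)\le y'M/2$. An overflow then forces $\vol(I)\ge y'M/2$, and so $\sum_{u\in I}\min\{1,d_u/(y'M)\}\ge1/2$. A second application of Markov's inequality shows that an overflow has probability $O(\rho(y))+o(1)$.

\medskip\noindent
\emph{Case II: the $\lfloor\sqrt M\rfloor$ largest degrees sum to more than $n/4$.}
Let $\alpha=1/(8\Lambda)$ and $H=\{u\ge r:d_u\ge\alpha\sqrt M\}$. Then $\vol(H)\ge n/4-\alpha M-r\Delta\ge n/10$.

If $y\ge M^{-1/2}$, then $\rho(y)\ge\alpha^r\vol(H)/M\ge c$. If $y<M^{-1/2}$ and $d_ry\ge1$, then the term $u=r$ gives $\rho(y)\ge1$. In these situations the bound is trivial for large $C$. So we may assume that $y<M^{-1/2}$, $d_ry<1$ and $\rho(y)\le1$.

Every $i\in B$ now has $d_i>\sqrt M$. Put $s=r-|B|\ge1$. Since $H$ is an initial segment of $\{r,\dots,n\}$ with a constant fraction of the total degree,
\[
1\ge\rho(y)\ge\alpha^r\sum_{u\in H}(d_uy)^s\ge c\sum_{u\ge r}(d_uy)^s.
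\]
The first vertex outside $B\cup\Ao$ to be infected has at least $s$ neighbours in $\Ao$. Such a vertex exists with probability at most
\[
\sum_{u\notin B}(d_up)^s\le\frac py\Big(r+\frac1c\Big)=o(1).
\]
So a.a.s.\ $\Af\subseteq\Ao\cup B$, and a.a.s.\ $|\Ao|\le yM$. \qed

\subsection{Proof of Theorem~\ref{thm:main}: Supercritical case}

The set $\Af$ is stochastically increasing in $p$, so we may assume that $p=o(1)$. Part (ii) then follows from the next proposition with $y^+=\min\{\delta,\eps_1\}$.

\begin{proposition}\label{prop:grow}
There are constants $C$ and $\eps_1>0$, depending only on $r$ and $\Lambda$, with the following property. Let $y_0\ll p\ll1$ and $y_0\le y^+\le\eps_1$, and suppose that $\rho\ge C$ on $[y_0,y^+]$. Then a.a.s.\ at least $2y^+M$ edges meet $\Af$. If $y^+$ is a constant, then there is an outbreak.
\end{proposition}

We put $C_1=17r\Lambda$ and $\eps_1=\min\{D^{-r},\eta/(3C_1)\}$. The constant $C$ is chosen last. For $y<1/M$ we have $\rho(y)\le\sum_u2d_uy\le2$. So if $C>2$, then $y_0\ge1/M$ and $pn\to\infty$.

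\subsubsection*{\bf The exploration}

Discard all seeds that are not light; this can only shrink $\Af$. Give each vertex $u$ the \emph{colour} $i\in[r]$ with $u\equiv i\pmod r$. Let $P_i$ count the steps whose source has colour $i$. A vertex that has been hit by all $r$ colours is infected. We first process all the seeds, and then repeat the following.
\begin{enumerate}
\item If one of the vertices $1,\dots,r-1$ is infected and unprocessed, process it.
\item Otherwise choose a colour $i$ with $P_i$ minimal. If $P_i\ge y^+M$, stop. If not, process an unprocessed infected vertex of colour $i$. If there is none, stop and say that the exploration is \emph{stuck}.
\end{enumerate}
From now on $P_i$ denotes the final count, and $Y=\min_iP_i/M$. It suffices for the first assertion to show that a.a.s.\ $Y\ge y^+$.

A.a.s.\ there are at most $2pn$ seeds, and at least $pn/(3r)$ of each colour. The expected number of edges between seeds is at most $p^2M=o(pn)$. So a.a.s.
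\[
Y\ge z_0:=\frac{pn}{4rM}.
\]
Also, a.a.s.\ each vertex $i<r$ has at most $d_i/4$ seeds among its neighbours. We work on these events.

If $i<r$ becomes infected, then at most $d_i/4+2r$ of its edges are revealed before it is processed. Hence
\begin{equation}\label{eq:top}
P_i\ge d_i/2\qquad\text{for every infected vertex $i<r$ with $d_i\ge D$.}
\end{equation}

Call a source \emph{exceptional} if it is one of $1,\dots,r-1$, or if it is the last vertex of its colour processed under rule~2. There are fewer than $2r$ exceptional sources. The seeds account for at most $4\Lambda pn\le16r\Lambda YM$ steps. When the last vertex of colour $i$ was chosen under rule~2, the count of that colour was minimal, and so at most $YM$. Therefore
\begin{equation}\label{eq:steps}
\text{at most $C_1YM$ steps have a source that is not exceptional.}
\end{equation}
The stopping rule gives $Y\le y^++o(1)$. Thus $|R|\le C_1YM+2r\Delta\le\eta M$ throughout.

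\subsubsection*{\bf Independent thresholds}

For $u\in U^*$ and $i\in[r]$, set the mark $(u,i)$ when $u$, while uninfected, is first hit by colour $i$. Let $E_{u,i}$ be the variables given by Lemma~\ref{lem:clock}.

\begin{claim}\label{clm:haz}
There is a constant $c_2\in(0,1)$ such that a.a.s.\ the following holds. Every $u\in U^*$ with $E_{u,i}\le c_2\log(1+2d_uP_i/M)$ for all $i\in[r]$ is infected when the exploration stops.
\end{claim}

\begin{proof}
If $u$ remains uninfected, then it is never hit by some colour $i$. Let $j_t$ be the number of free edges of the source at step $t$. By~\eqref{eq:step} and Lemmas~\ref{lem:clock} and~\ref{lem:lower}, summing over the steps of colour $i$,
\[
E_{u,i}>c_1\sum_t\tau_t\min\Big\{\frac1{j_t},\frac{d_u}M\Big\}=c_1\int_0^{d_u/M}\sum_{t:\,j_t<1/s}\tau_t\;ds.
\]
While a source is processed, $j_t$ runs down to $1$. So the last sum has at least $\min\{P_i,1/(2s)\}$ terms. This is at least $N_0=\min\{z_0M,M/(2\Delta)\}$, which tends to infinity.

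Condition on the exploration, and order the steps of colour $i$ by increasing $j_t$. By the strong law of large numbers, a.a.s.\ the first $N$ of the corresponding $\tau_t$ sum to at least $N/2$, for every $N\ge N_0$. This event does not depend on $u$, and on it
\[
E_{u,i}>\frac{c_1}2\int_0^{d_u/M}\frac{P_i\,ds}{1+2P_is}=\frac{c_1}4\log(1+2d_uP_i/M).\qedhere
\]
\end{proof}

\subsubsection*{\bf Passing every scale}

We may assume that $z_0\le y^+$. Define $\omega\to\infty$ by $z_0=\omega^3y_0$. The \emph{levels} are the numbers $z=2^kz_0\le y^+$ with $k\ge0$. A level is \emph{low} if it is smaller than
\[
z^*=\omega\min\{1/d_r,\,M^{-1/2}\},
\]
and \emph{high} otherwise. To each level $z$ we attach a cap $\kappa$ and a vector $(x_1,\dots,x_r)$:
\begin{itemize}
\item at a low level, $\kappa=\omega y_0M$ and $x_i=\max\{z,y_0^{(i)}\}$;
\item at a high level, $\kappa=d_r$ and $x_i=z^{(i)}$.
\end{itemize}
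In both cases $x_r=z$. Call $u\in U^*$ \emph{ready} at level $z$ if $E_{u,i}\le c_2\log(1+d_ux_i)$ for all $i$. For a fixed level these events are independent. Their probabilities $q_u=\prod_i(1-(1+d_ux_i)^{-c_2})$ satisfy
\begin{equation}\label{eq:q}
q_u\ge c_3\prod_{i=1}^r\min\{1,d_ux_i\},\qquad 1-q_u\le r(d_uz)^{-c_2}.
\end{equation}

\begin{claim}\label{clm:ready}
A.a.s., for every level $z\le Y$, all vertices that are ready at level $z$ are infected.
\end{claim}

\begin{proof}
A.a.s.\ $E_{i,i'}\le c_2\log(1+\omega)$ for all vertices $i<r$ in $U^*$ and all colours $i'$. Suppose that $x_i>z$, so that $i<r$ and $x_i=d_i/M$. At a low level we have $d_iy_0\ge1$. At a high level we have $d_i\ge\max\{zM,1/z\}\ge\sqrt M$, as well as $d_i\ge d_r$. In both cases $i\in U^*$ and $d_iz\ge\omega$. So $i$ is infected by Claim~\ref{clm:haz}, and $2P_i/M\ge x_i$ by~\eqref{eq:top}. The last inequality also holds when $x_i=z\le Y$. Now apply Claim~\ref{clm:haz} again.
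\end{proof}

\begin{claim}\label{clm:vol}
There is a constant $c_4$ such that, if $C$ is large, a.a.s.\ the following holds. For every level $z$ and every colour, the ready vertices of that colour have total degree at least $c_4CzM$.
\end{claim}

\begin{proof}
Fix a level and a colour. Let $X$ be the sum of $\min\{d_u,\kappa\}$ over the ready vertices of that colour, and let $\mu=\EE X$.

\smallskip\noindent\emph{The mean.}
For $u\ge r$ put
\[
t_u=\min\Big\{1,\frac{d_u}{y_0M}\Big\}\pi_u(y_0)\ \text{ at a low level},\qquad t_u=\frac{d_u}{zM}\pi_u(z)\ \text{ at a high level}.
\]
At a low level $d_ry_0<1$. So in both cases $\sum_{u\ge r}t_u\ge C/2$, and $t_u/d_u$ is non-increasing in $u$. We claim that
\begin{equation}\label{eq:term}
\min\{d_u,\kappa\}\,q_u\ge c_3\,zM\,t_u\qquad(u\ge r).
\end{equation}
At a high level this is~\eqref{eq:q}. At a low level we have $x_i\ge y_0^{(i)}$ for $i<r$, so it is enough to check that
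\[
\min\{d_u,\kappa\}\min\{1,d_uz\}\ge d_uz\min\{d_u,y_0M\}.
\]
This is clear if $d_uz\le1$. Otherwise $d_u>1/z\ge\kappa$, because $\kappa z\le z^2M/\omega^2<1$. The left-hand side is then $\omega y_0M$, and $d_uz\le d_rz^*\le\omega$. This proves~\eqref{eq:term}.

The set $U\setminus[r-1]$ has total degree at least $\eta M/2$. By the monotonicity of $t_u/d_u$, it contributes at least $\eta C/4$ to $\sum t_u$. The vertices of degree less than $D$ contribute at most $D^r\max\{\eps_1,\Delta/M\}\le1$. So $U^*\setminus[r-1]$ contributes at least $\eta C/8$.

Finally, $\min\{d_u,\kappa\}q_u$ is non-increasing in $u$. For $k\ge1$, the $k$th vertex of any colour comes no later than each of $kr,\dots,kr+r-1$. Hence each colour receives at least a $1/r$ share of the sum of these terms over $U^*\setminus[r-1]$. We conclude that $\mu\ge2c_4CzM$ for a suitable $c_4$, and we take $C$ so large that $\mu\ge zM$.

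\smallskip\noindent\emph{The variance.}
At a low level, $\Var X/\mu^2\le\kappa/\mu\le\omega y_0/z$. Summed over the levels, this is at most $2\omega^{-2}$.

At a high level we have $\mu\ge d_r/2$. Indeed, if $d_r\le\sqrt M$, then $\mu\ge zM\ge\omega\sqrt M$. If $d_r>\sqrt M$, then $d_rz\ge\omega$, and the first vertex of the colour is ready with probability $1-o(1)$. It follows that $\mu z\ge\max\{z^2M,d_rz/2\}\ge\omega z/(2z^*)$. By~\eqref{eq:q},
\[
\frac{\Var X}{\mu^2}\le\frac1\mu\max_u\,\min\{d_u,d_r\}(1-q_u)\le r\Big(\frac{d_r}\mu\Big)^{1-c_2}(\mu z)^{-c_2}\lesssim\Big(\frac{\omega z}{z^*}\Big)^{-c_2}.
\]
Summed over the high levels, this is $O(\omega^{-c_2})$. By Chebyshev's inequality, a.a.s.\ $X\ge\mu/2$ for all levels and colours.
\end{proof}

Suppose now that the exploration is stuck at colour $i$, so that $P_i=YM<y^+M$. Choose the level $z$ with $z\le Y<2z$. By Claims~\ref{clm:ready} and~\ref{clm:vol}, the ready vertices of colour $i$ are infected, and therefore processed, and their total degree $V$ is at least $c_4CYM/2$.

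Every edge at such a vertex was revealed either from that vertex or from its other end. An exceptional source reveals at most one edge at each other vertex, because $G$ is simple. So~\eqref{eq:steps} gives
\[
V\le P_i+C_1YM+2rV/D\le(C_1+1)YM+V/2.
\]
This is impossible if $C$ is large. Hence a.a.s.\ $Y\ge y^+$, which proves the first assertion of Proposition~\ref{prop:grow}.

\subsubsection*{\bf From edges to vertices}

Let $y^+$ be a constant. When the exploration stops, $|R|\le2C_1y^+M$. By Claims~\ref{clm:ready} and~\ref{clm:vol} at the largest level, the infected vertices of each colour in $U^*$ have total degree at least $c_4Cy^+M/2$.

We make $\lceil y^+M\rceil$ further steps for each colour. The source is always an infected vertex $u\in U^*$ of that colour with at most $\eta d_u/4$ revealed edges. For large $C$ such a vertex exists, since $|R|\le3C_1y^+M\le\eta M$ at all times.

Let $v$ be an uninfected vertex of degree at least $r$ that has not been hit by the current colour. It has a free edge, so by Lemma~\ref{lem:lower} and~\eqref{eq:step} each step hits it with probability at least $c_1/M$. Apply Lemma~\ref{lem:clock} afresh to these steps. We obtain independent standard exponential variables $E'_{v,i}$ such that a.a.s.\ every $v$ with $d_v\ge r$ and $\max_iE'_{v,i}\le c_1y^+/2$ ends up infected. At least $n/\Lambda$ vertices have degree at least $r$, so there is an outbreak. \qed

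\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Let $T$ be the number of edges that meet $\Af$. Define $\ell(t)\in[0,1]$ by $2t=M(2\ell(t)-\ell(t)^2)$. Then
\[
T/M\le\ell(T),\qquad|\Af|\le2T\le2\ell(T)M.
\]
Put $F=p+(1-p)\Phi$. The next proposition, in which $p$ need not be small, adapts the half-edge counting of~\cite{JL,J1} to the uniform model.

\begin{proposition}\label{prop:mf}
For every $\delta\in(0,1/4]$ there is $\gamma>0$ such that the following holds when $J\le\gamma M$ and $\Delta/M\ll y^-\le y^+\le1/4$.
\begin{enumerate}
\item[(a)] If $F(y)\ge(1+\delta)y$ on $[y^-,y^+]$, then a.a.s.\ $\ell(T)\notin[2y^-,y^+]$.
\item[(b)] If $F(y^-)\le(1-\delta)y^-$, then a.a.s.\ $\ell(T)\le y^-$.
\item[(c)] If $y^+$ is a constant, then a.a.s.\ $\ell(T)<y^+$ or $|\Af|\ge(y^+/2)^rn/(2\Lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma=\delta/100$ and $\omega=y^-M/\Delta\to\infty$. Process the infected vertices in any order. This takes $T$ steps. After $t$ steps, let $g_u^t=d_u$ if $u$ is infected, and otherwise let $g^t_u$ be the number of times that $u$ has been hit. Then $\sum_ug_u^t-2t$ is the number of free edge-ends at infected vertices. It is non-negative, and it vanishes at $t=T$.

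Give each vertex $u$ a set of $d_u$ independent uniform labels in $[0,1]$, and let $h_u(y)$ count those below $y$. Put $g_u(y)=d_u$ if $u\in\Ao$ or $h_u(y)\ge r$, and $g_u(y)=h_u(y)$ otherwise. These functions are independent and non-decreasing. We have
\[
\EE[d_u-g_u(y)]=(1-p)\,d_u(1-y)\,\PP(\Bin(d_u-1,y)<r),
\]
and hence
\begin{equation}\label{eq:mean}
\EE\sum_ug_u(y)=M(2y-y^2)+M(1-y)(F(y)-y).
\end{equation}

\begin{claim}\label{clm:sand}
The labels can be coupled with the exploration so that a.a.s., for all $u$ and all $t\le T$ with $y^-/2\le\ell(t)\le1/4$,
\[
g_u\big(\min\{(1-\sigma)\ell(t),\,\omega^{1/3}/d_u\}\big)\le g_u^t\le g_u\big((1+\sigma)\ell(t)\big).
\]
\end{claim}

\begin{proof}
For $u\notin\Ao$ and $0\le h<\min\{r,d_u\}$, set the mark $(u,h)$ when $u$ is hit for the $(h+1)$st time. Write the conditional probability of the current mark of $u$ at step $k$ as $(d_u-h)s_k(u)$. Put $S_u(t)=\sum_{k\le t}\tau_ks_k(u)$. The variables $E_{u,h}/(d_u-h)$ from Lemma~\ref{lem:clock} are distributed as the first spacings of $d_u$ independent standard exponentials. So we can choose the labels in such a way that, until it is infected, $u$ has been hit $h_u(1-e^{-S_u(t)})$ times after $t$ steps.

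The lower bound is trivial once $u$ is infected or has no free edge. Before that, by~\eqref{eq:step} and Theorem~\ref{thm:GO},
\[
s_k(u)=\frac{1+O(\gamma)}{M-2k+(d_u-h)j_k},
\]
where $j_k\le\Delta$ is the number of free edges of the source. The only exception is that $s_k(u)=0$ if the current source has already hit $u$. This concerns fewer than $r$ runs of at most $\Delta$ steps each.

A.a.s.\ $\tau_1+\dots+\tau_k=k+o(k+\omega\Delta)$ uniformly in $k$. Since $t\ge\omega\Delta/3$, the exceptional runs take time $o(t)$, and summation by parts gives
\[
\sum_{k\le t}\frac{\tau_k}{M-2k}=(1+o(1))\log\frac1{1-\ell(t)}.
\]
For small $\gamma$ this proves the upper bound. It also proves the lower bound when $d_u\le M/(\Delta\sqrt\omega)$. For larger $d_u$ we have $s_k(u)\ge1/(4\sqrt\omega\,d_u\Delta)$ outside the exceptional runs. Then $S_u(t)\gtrsim\sqrt\omega/d_u$, which is enough.
\end{proof}

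Write $\tilde g_u(y)=g_u(\min\{y,\omega^{1/3}/d_u\})$. If the truncation is active, then $\tilde g_u(y)=d_u$ with probability $1-o(1)$. So $\EE\tilde g_u(y)\ge(1-o(1))\EE g_u(y)$, uniformly. The sums $\sum_ug_u(y)$ and $\sum_u\tilde g_u(y)$ each have variance at most $\Delta$ times their mean.

(a) Consider the points $y=y^-(1+\sigma)^k\le y^+$. By~\eqref{eq:mean} and Chebyshev's inequality, a.a.s.\ at all of them
\[
\sum_u\tilde g_u(y)\ge M(2y-y^2)+(3\delta/4-3\sigma)yM,
\]
since the failure probabilities are $O(\Delta/(yM))$ and sum to $O(1/\omega)$. If $\ell(T)\in[2y^-,y^+]$, choose such a point with $(1-2\sigma)\ell(T)\le y\le(1-\sigma)\ell(T)$. By Claim~\ref{clm:sand},
\[
\sum_u\tilde g_u(y)\le\sum_ug_u^T=2T\le M(2y-y^2)+5\sigma yM,
\]
which is a contradiction.

(b) Let $y=y^-$, and let $t$ be maximal with $(1+\sigma)\ell(t)\le y$. If $T\ge t$, then Claim~\ref{clm:sand} gives $\sum_ug_u(y)\ge2t\ge M(2y-y^2)-4\sigma yM$. By~\eqref{eq:mean} this exceeds the mean by at least $\delta yM/2$, so it has probability $O(1/\omega)$.

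(c) If $\ell(T)\ge y^+$, then by Claim~\ref{clm:sand} every $u$ with $\tilde g_u(y^+/2)\ge r$ is infected. These events are independent, and each has probability at least $(y^+/2)^r$ when $d_u\ge r$.
\end{proof}

We now prove Theorem~\ref{thm:sharp}. We may assume that $\delta\le1/4$.

For (i), note that $\PP(\Bin(d-1,y_1)\ge r)\ge1/2$ when $d\ge2r/y_1$. Since $\Phi(y_1)\le y_1$, the vertices of such degrees have total degree at most $2y_1M$. Hence $J\le2y_1M+2r\Delta/y_1=o(M)$, and Proposition~\ref{prop:mf}(b) applies with $y^-=y_1$.

For (ii), take $\gamma$ from Proposition~\ref{prop:mf} with $\delta/2$ in place of $\delta$. We treat separately the values of $n$ with $J>\gamma M$ and those with $J\le\gamma M$.

If $J>\gamma M$, then the vertices $u\ge r$ of degree at least $\gamma M/(2\Delta)$ have total degree at least $\gamma M/3$. So $\rho(y)\ge(\gamma/2)^r\gamma/(3y)$ for all $y\ge\Delta/M$. Thus $\rho\ge C$ on $[y_0,\delta']$ for some constant $\delta'>0$, and Theorem~\ref{thm:main}(ii) gives an outbreak.

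If $J\le\gamma M$, we first note that a.a.s.\ $T\ge2y_1M$. This follows from Proposition~\ref{prop:grow} if $y_0\le y_1$, and from $T\ge|\Ao|/2$ and $p\gg y_1$ otherwise. Since $p=o(1)$, we have $F(y)\ge(1+\delta/2)y$ on $[y_1,\delta]$. By Proposition~\ref{prop:mf}(a), a.a.s.\ $\ell(T)>\delta$. Part (c) gives an outbreak. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
Let $\Phi_\infty(y)$ be the left-hand side of~\eqref{eq:crit}. Then $\Phi(y)\to\Phi_\infty(y)$ for each $y>0$.

Suppose first that $\PP(D^*=\infty)=s>0$, so that~\eqref{eq:crit} holds. There are $K_n\to\infty$ such that the vertices of degree at least $K_n$ have total degree at least $sM/2$. Hence $\rho(y)\ge s/(3y)$ for $y\ge\max\{1/K_n,\Delta/M\}$. Theorem~\ref{thm:main}(ii) gives an outbreak for some $p=o(1)$.

Now let $D^*$ be finite. For each fixed $K$ we have $J\le K\Delta+M\,\PP(D_n^*>K)$, so $J=o(M)$. Also $\Phi\to\Phi_\infty$ uniformly on $[0,1]$, since these functions are monotone and the limit is continuous.

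If~\eqref{eq:crit} fails, then $\Phi_\infty(y)<y$ for arbitrarily small $y$. For any such $y$ and any $p=o(1)$, Proposition~\ref{prop:mf}(b) shows that a.a.s.\ $|\Af|\le2yM$. So there is no outbreak.

Conversely, let $\Phi_\infty(y)\ge y$ on $(0,y^+]$, where $y^+\le1/4$. For a fixed small $p>0$ and large $n$ we have $F(y)\ge y+p/2\ge(1+p)y$ on this interval. Moreover, a.a.s.\ $T\ge pn/4$. By parts (a) and (c) of Proposition~\ref{prop:mf}, with any $\Delta/M\ll y^-\ll1$, a.a.s.\ $|\Af|\ge(y^+/2)^rn/(2\Lambda)$. This bound does not depend on $p$, so it persists when $p\to0$ slowly enough.

For the last assertion, let $W$ be the time of the $r$th success in independent trials with success probability $y$, independent of $D^*$. Then $\Phi_\infty(y)=\PP(D^*>W)$ and $\EE[(r-1)/(W-1)]=y$. Also $\PP(W\le K)=O(y^r)$ for each fixed $K$. Conditioning on $W$ and letting $y\to0$ gives both statements.
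\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pl}]
The hypothesis gives $n\Delta^{1-\beta}\gtrsim1$, and the sequence is admissible. Further, $\sum_ud_u^k\asymp n\Delta^{k+1-\beta}$ for $k\in\{r,r+1\}$, and there are $\gtrsim n\Delta^{1-\beta}$ vertices $u\ge r$ with $d_u\gtrsim\Delta$. Therefore
\[
\rho(y)\asymp\min\big\{(y/p_d)^r,\,(y/p_s)^{r-1}\big\}\qquad\text{for }y<1/\Delta.
\]
Note that $n^{-1/(\beta-1)}\lesssim p_d\lesssim1/\Delta$ and $p_s\ll1/\Delta$. If $p\ll\max\{p_d,p_s\}$, apply Theorem~\ref{thm:main}(i) with $p\ll y\ll\max\{p_d,p_s\}$.

Next let $y_0=K\max\{p_d,p_s\}$ for a large constant $K$, and let $y\ge y_0$. If $y<1/\Delta$, then $\rho(y)\gtrsim K^{r-1}$. If $y\ge1/\Delta$, then $ny^{\beta-1}\gtrsim K^{\beta-1}$, and the vertices of degree at least $1/y$ give $\rho(y)\gtrsim\min\{y^{\beta-3},ny^{\beta-1}\}$. So $\rho\ge C$ on $[y_0,\delta]$ for large $K$ and small $\delta$, and Theorem~\ref{thm:main}(ii) applies.

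Finally, let $\Delta\ll n^{(r-1)/(2r-\beta+1)}$ and put $y^*=p^*/(1-1/r)$. Then $y^*\asymp p_s$ and $\Delta/n\ll y^*\ll1/\Delta$. Uniformly for bounded $s$,
\[
\Phi(sy^*)=(1+o(1))\,y^*s^r/r.
\]
The maximum of $s-s^r/r$ is $1-1/r$, attained at $s=1$. For $p\le(1-\eps)p^*$ we can therefore apply Theorem~\ref{thm:sharp}(i) with $y_1=y^*$.

For $p=(1+\eps)p^*$, there is $\delta>0$ such that $p+\Phi(y)\ge(1+\delta)y$ for $y\le Ky^*$, for every fixed $K$. Beyond this range, $\Phi(y)\gtrsim y(y/y^*)^{r-1}$ for $y\le1/\Delta$, and $\Phi(y)\gtrsim y^{\beta-2}$ for small $y\ge1/\Delta$. So $\Phi(y)\ge2y$ on $[Ky^*,\delta]$ if $K$ is large and $\delta$ is small. Theorem~\ref{thm:sharp}(ii), with $\Delta/n\ll y_1\ll p$, gives an outbreak. Larger values of $p$ follow by monotonicity.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AbF} M.~A. Abdullah and N. Fountoulakis. A phase transition in the evolution of bootstrap percolation processes on preferential attachment graphs. \emph{Random Structures Algorithms} 52, 2018.

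\bibitem{Am} H. Amini. Bootstrap percolation and diffusion in random graphs with given vertex degrees. \emph{Electron. J. Combin.} 17, R25, 2010.

\bibitem{AF} H. Amini and N. Fountoulakis. Bootstrap percolation in power-law random graphs. \emph{J. Stat. Phys.} 155, 2014. arXiv:1111.1339.

\bibitem{AFP} H. Amini, N. Fountoulakis and K. Panagiotou. Bootstrap percolation in inhomogeneous random graphs. arXiv:1402.2815.

\bibitem{BP} J. Balogh and B. Pittel. Bootstrap percolation on the random regular graph. \emph{Random Structures Algorithms} 30, 2007.

\bibitem{BGHJP} B. Bollob\'as, K. Gunderson, C. Holmgren, S. Janson and M. Przykucki. Bootstrap percolation on Galton--Watson trees. \emph{Electron. J. Probab.} 19, 2014.

\bibitem{BDM} T. Britton, M. Deijfen and A. Martin-L\"of. Generating simple random graphs with prescribed degree distribution. \emph{J. Stat. Phys.} 124, 2006.

\bibitem{BN} T.~C. Brown and M.~G. Nair. A simple proof of the multivariate random time change theorem for point processes. \emph{J. Appl. Probab.} 25, 1988.

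\bibitem{CLR} J. Chalupa, P.~L. Leath and G.~R. Reich. Bootstrap percolation on a Bethe lattice. \emph{J. Phys. C} 12, 1979.

\bibitem{FJP} N. Fountoulakis, F. Joos and G. Perarnau. Percolation on random graphs with a fixed degree sequence. \emph{SIAM J. Discrete Math.} 36, 2022.

\bibitem{FKKM} N. Fountoulakis, M. Kang, C. Koch and T. Makai. A phase transition regarding the evolution of bootstrap processes in inhomogeneous random graphs. \emph{Ann. Appl. Probab.} 28, 2018. arXiv:1609.08892.

\bibitem{GO} P. Gao and Y. Ohapkin. Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity. \emph{Random Structures Algorithms} 62, 2023. arXiv:2007.02216.

\bibitem{GLT} M. Garetto, E. Leonardi and G.~L. Torrisi. Generalized threshold-based epidemics in random graphs: the power of extreme values. arXiv:1603.04643.

\bibitem{Hol} A.~E. Holroyd. Sharp metastability threshold for two-dimensional bootstrap percolation. \emph{Probab. Theory Related Fields} 125, 2003.

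\bibitem{J1} S. Janson. On percolation in random graphs with given vertex degrees. \emph{Electron. J. Probab.} 14, 2009.

\bibitem{J2} S. Janson. The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.} 18, 2009.

\bibitem{JL} S. Janson and M.~J. Luczak. A simple solution to the $k$-core problem. \emph{Random Structures Algorithms} 30, 2007.

\bibitem{JLTV} S. Janson, T. {\L}uczak, T. Turova and T. Vallier. Bootstrap percolation on the random graph $G_{n,p}$. \emph{Ann. Appl. Probab.} 22, 2012.

\bibitem{JPRR} F. Joos, G. Perarnau, D. Rautenbach and B. Reed. How to determine if a random graph with a fixed degree sequence has a giant component. \emph{Probab. Theory Related Fields} 170, 2018.

\bibitem{KL} C. Koch and J. Lengler. Bootstrap percolation on geometric inhomogeneous random graphs. arXiv:1603.02057.

\bibitem{McK} B.~D. McKay. Asymptotics for symmetric 0-1 matrices with prescribed row sums. \emph{Ars Combin.} 19A, 1985.

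\bibitem{Mey} P.-A. Meyer. D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight. \emph{S\'eminaire de Probabilit\'es V}, Lecture Notes in Math. 191, 1971.

\bibitem{Ro1} A. Rodionov. Seed thresholds and degree variance in heterogeneous bootstrap percolation with growing degrees. arXiv:2610.04420.

\bibitem{Ro2} A. Rodionov. Seed barriers and ignition windows for bootstrap percolation with heterogeneous thresholds. arXiv:2612.00492.

\bibitem{Sel} T. Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.} 20, 1983.

\end{thebibliography}

\end{document}
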